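\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amsthm, amssymb, a4wide, enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\def\a{\alpha}
\def\b{\beta}
\def\F{\mathbb{F}}
\def\N{\mathbb{N}}
\def\Fb{\overline{\mathbb{F}}}
\def\Bb{\overline{B}}
\def\Rb{\overline{R}}
\def\cz{\mathcal{Z}}

\title{Small subalgebras with polynomial bounds and the structure of partition rank decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d$ be a positive integer. We show that over a perfect field, any $k \ge 2$ forms of degree at most $d$ lie in a subalgebra generated by at most $k^{C(d)}$ algebraically independent forms. Moreover, this subalgebra can be made to contain any $k$ further such forms by adjoining at most $k^{C(d)}$ generators, without losing independence. This is a version with polynomial bounds of the small subalgebra theorem of Ananyan and Hochster. As an application, the length-$k$ partition rank decompositions of an order-$d$ tensor over $\F_q$ make up at most $q^{k^{C(d)}}$ families with freely chosen tensor parameters, and the same holds for strength decompositions. This answers a question of Karam. In contrast with the case of the slice rank, $C(d)$ must grow at least linearly with $d$, even for decompositions of minimal length.
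\end{abstract}

\tableofcontents

\section{Introduction}

Let us first fix some notation. We write $[k]$ for $\{1,\dots,k\}$, $\F$ for a field, and $\Fb$ for its algebraic closure. Our upper bounds hold for all perfect fields, so in particular for all finite fields and all fields of characteristic zero. They never depend on the number of variables.

We treat polynomials and tensors together. A \emph{graded polynomial ring} is a polynomial ring over $\F$ in finitely many variables, each of which has a \emph{type} in $\N^r \setminus \{0\}$, for some $r$. Types add under multiplication. A \emph{form} is a polynomial whose monomials all have the same non-zero type, and its \emph{degree} is the sum of the coordinates of that type. The zero polynomial is a form of every type. Ordinary homogeneous polynomials correspond to $r=1$, with all variables of type $1$. For order-$d$ tensors we take $r=d$ and give the variables of the $j$th \emph{slot} the $j$th basis vector as their type. A tensor on a set $J \subset [d]$ of slots is then a form whose type is the indicator vector of $J$.

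A matrix of rank $k$ has only one decomposition as a sum of $k$ matrices of rank $1$, up to a change of basis. Karam \cite{Karam} found a substitute for this fact for the slice rank. If an order-$d$ tensor over $\F_q$ has slice rank $k$, then there are at most $d^k q^{2dk^2}$ possibilities for the one-variable functions in its decompositions of length $k$, and these determine the other functions up to explicit transformations. He asked for an analogue for the partition rank \cite[Question 8.4]{Karam}, and pointed out that even the right statement was unclear.

\begin{definition}
A \emph{decomposition of length $k$} of a form $T$ is an expression
\[T = a_1b_1 + \dots + a_kb_k\]
in which $a_i$ and $b_i$ are forms whose types add up to that of $T$. We call them the \emph{factors}. The \emph{rank} of $T$ is the least length of a decomposition.
\end{definition}

For tensors this is the partition rank of Naslund \cite{Naslund}. For homogeneous polynomials it is the Schmidt rank \cite{Schmidt}, also called the strength. We will answer Karam's question for both. To do so we prove a general theorem, which says informally that all algebraic identities among $k$ forms of bounded degree already take place in a polynomial ring with polynomially many variables.

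Statements of this kind have a long history. Following Schmidt \cite{Schmidt}, Green and Tao \cite{GT}, and Ananyan and Hochster \cite{AH}, one repeatedly replaces a linear combination of low rank by its factors, until all combinations have large rank compared with the number of forms. Ananyan and Hochster showed in this way that any $k$ forms of degree at most $d$ lie in a subalgebra generated by a regular sequence of length bounded in terms of $k$ and $d$, and deduced Stillman's conjecture. Erman, Sam and Snowden \cite{ESS} gave another proof, by showing that ultraproducts of polynomial rings over perfect fields are polynomial rings. Explicit bounds are given in \cite{CLM}, and related qualitative parametrisation theorems in \cite{BDES}.

The drawback of this regularisation is that its bounds are of tower type or worse. This is caused by the process itself, since each replacement raises the rank that is required, and so it is not removed by sharper comparisons between ranks such as those of \cite{CY}. Two ways of obtaining polynomial bounds are known. Lampert and Ziegler \cite{LZ} and Lampert \cite{Lampert} place the forms in the \emph{ideal} generated by a short regular sequence, which does not express them as polynomials in that sequence. Moshkovitz and Woodruff \cite{MW} do obtain a subalgebra, over finite fields of characteristic greater than $d$, but their lemma only guarantees that \emph{one} generator is independent of the others.

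We obtain, with polynomial bounds and in every characteristic, a subalgebra \emph{all} of whose generators are algebraically independent, and which can be enlarged without changing these generators. Without the bounds, this statement follows from \cite{ESS}, so it is the bounds that are new. They would be false if we asked for a regular sequence.

We use a few more conventions. If $x$ is a list, then $|x|$ is its length and $x \subset A$ means that its entries belong to $A$. If the entries are forms, then $x_{<e}$ is the sublist of those with degree less than $e$, and $x_{\le e}$ and $x_{\ge e}$ are defined likewise. For $k \ge 2$, we write $k^{O(1)}$ for a quantity that is at most $k^C$, where $C$ depends only on the degree bound $d$.

Section \ref{S:constructions} gives examples that explain the form of our results, and Section \ref{S:statements} states them. Section \ref{S:structure} deduces the theorem on decompositions from the theorem on subalgebras. Section \ref{S:subalgebra} reduces the latter to a lifting statement, which is proved in Section \ref{S:lifts}. Section \ref{S:lower}, which can be read independently of these proofs, gives the lower bound. Section \ref{S:questions} lists some open questions.

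\section{Constructions of different decompositions and of large subalgebras}\label{S:constructions}

\begin{construction}\label{C:Koszul}
Two kinds of transformation produce new decompositions from old ones. We can change basis among the factors $a_i$ of a given type, and apply the dual change to the $b_i$. We can also replace $b_i$ and $b_j$ by
\[b_i + a_jy \quad \text{and} \quad b_j - a_iy,\]
where $i \ne j$ and $y$ is any form, or scalar, of the appropriate type. These are the transformations in \cite[Constructions 6, 9 and 10]{Karam}. Both preserve the ideal generated by all the factors.
\end{construction}

One could hope that a tensor over a finite field has boundedly many minimal-length decompositions up to these transformations. This is false.

\begin{construction}\label{C:minors}
Let $d \ge 5$, and for $j=1,2,3$ let $\a_j,\b_j$ be variables in slot $j$. The minors
\begin{equation}\label{E:minors}
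\Delta_1 = \a_2\b_3-\a_3\b_2, \qquad \Delta_2 = \a_3\b_1-\a_1\b_3, \qquad \Delta_3 = \a_1\b_2-\a_2\b_1
\end{equation}
satisfy $\sum_j \a_j\Delta_j=0$. Let $b_j$ be a tensor on the slots $\{j,4,\dots,d\}$ which is a sum of $L$ monomials, all $3L$ monomials being in disjoint sets of new variables. For $L$ large, $T=\sum_j \Delta_jb_j$ has partition rank $3$ by Lemma \ref{L:rank} below. For every tensor $y$ on the slots $\{4,\dots,d\}$ we have
\[T = \sum_{j=1}^3 \Delta_j(b_j+\a_jy).\]
In the ideal generated by these six factors, the tensors on $\{1,4,\dots,d\}$ are the scalar multiples of $b_1+\a_1y$. The ideal therefore determines $y$. So no two of these decompositions are related by Construction \ref{C:Koszul}, and their number is unbounded as $L$ grows.
\end{construction}

In both constructions, the unbounded number of decompositions comes from an identity that holds for every value of a parameter $y$. We will show that this is the only source of unboundedness. To obtain good bounds we cannot use regular sequences, because of a doubling phenomenon that is familiar from the regularisation of quadrics.

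\begin{construction}\label{C:doubling}
Consider the $k$ forms in the variables $w_1,w_2,\dots$ given by $w_1$ and
\[f_t = \sum_{i=1}^{2^{t-1}} w_iw_{2^{t-1}+i} \qquad (1 \le t <k).\]
Suppose that they lie in a subalgebra $B$ generated by a regular sequence of forms. The polynomial ring is then free over $B$. If $w_1,\dots,w_m \in B$, where $m=2^{t-1}$, then freeness shows that $f_t \in (w_1,\dots,w_m)B$. Thus $f_t$ is a polynomial in the linear forms of $B$, and differentiating gives $w_{m+1},\dots,w_{2m} \in B$. Hence $B$ needs at least $2^{k-1}$ generators.
\end{construction}

\section{Statements of main results}\label{S:statements}

Our main result is the following.

\begin{theorem}\label{T:subalgebra}
For every $d \ge 1$ there is a constant $C=C(d)$ with the following property. Let $S$ be a graded polynomial ring over a perfect field $\F$, let $k \ge 2$, and let $z$ be a list of at most $k$ forms in $S$ of degree at most $d$. Then there is a list $x$ of at most $k^C$ forms in $S$ of degree at most $d$ such that the following hold.
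\begin{enumerate}
\item The entries of $x$ are algebraically independent, and $z \subset \F[x]$.
\item For every list $u$ of at most $k$ forms in $S$ of degree at most $d$, there is a list $y$ of at most $k^C$ forms in $S$ of degree at most $d$ such that the entries of $x$ and $y$ are jointly algebraically independent, and $u \subset \F[x,y]$.
\end{enumerate}
\end{theorem}

The list $x$ is chosen before $u$. Thus every polynomial relation between $z$ and $u$, whatever its degree, becomes a formal identity in the variables $x,y$, in which the expression for $z$ is always the same. The constant $C(d)$ is effective, and we have not tried to optimise it.

\begin{definition}
Let $T \in S$ be a form. A \emph{family of decompositions} of $T$ is a decomposition of $T$ in a graded polynomial ring $S[Y]$, where $Y$ is a list of new variables. Its \emph{members} are the decompositions in $S$ obtained by substituting for the variables $Y$ arbitrary forms in $S$ of the same types.
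\end{definition}

For instance, the decompositions in Construction \ref{C:minors} are the members of a single family.

\begin{theorem}\label{T:structure}
For every $d \ge 2$ there is a constant $C=C(d)$ with the following property. Let $T$ be a form of degree $d$ in a graded polynomial ring $S$ over a perfect field $\F$, and let $k \ge 2$. Then there are a graded polynomial ring $\F[X,Y]$ with at most $k^C$ variables, a list $x \subset S$ of forms with the same types as $X$, and a form $G \in \F[X]$ with $T=G(x)$, such that the following hold.
\begin{enumerate}
\item The decompositions of $T$ of length $k$ are exactly the expressions
\[T=\sum_{i=1}^k A_i(x,y)B_i(x,y),\]
where $G=\sum_{i=1}^k A_iB_i$ is a decomposition in $\F[X,Y]$ and $y \subset S$ is an arbitrary list of forms with the same types as $Y$.
\item If $\F=\F_q$, then the decompositions of $T$ of length $k$ are the members of at most $q^{k^C}$ families.
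\item If $T$ has rank $k$, then every factor of every decomposition of length $k$ is the sum of a linear combination of $x$ and a form of rank at most $k^C$. In particular, all factors of degree $1$ lie in the span of $x$.
\end{enumerate}
\end{theorem}

The first two items do not require the length to be minimal. For the slice rank, the exponent of $q$ in Karam's bound is quadratic in $k$ for every $d$. Our last result shows that the partition rank behaves differently.

\begin{theorem}\label{T:lower}
Let $s \ge 2$ and $m \ge 1$ be integers, and put $d=2s+1$ and $k=3sm$. Over every finite field $\F_q$ there is an order-$d$ tensor of partition rank $k$ which has
\[q^{m^s} = q^{(k/(3s))^{(d-1)/2}}\]
decompositions of length $k$, no two of which are members of a common family.
\end{theorem}

The proof of Theorem \ref{T:subalgebra} uses a weaker notion than containment in a polynomial subalgebra.

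\begin{definition}
Let $B \subset A \subset R$ be graded algebras, where $B$ is isomorphic to a graded polynomial ring. A \emph{lift of $A$ over $B$} is a factorisation
\[A \xrightarrow{\ \rho\ } B[Y] \xrightarrow{\ \pi\ } R\]
of the inclusion of $A$ in $R$, where $Y$ is a finite list of new variables of non-zero types and $\rho,\pi$ are type-preserving homomorphisms of $B$-algebras. Its \emph{size} is $|Y|$.
\end{definition}

A lift expresses the elements of $A$ in terms of the forms $\pi(Y)$, in such a way that the relations in $A$ hold formally. The forms $\pi(Y)$ may satisfy further relations of their own.

\begin{proposition}\label{P:lift}
Let $B[W]$ be a graded polynomial ring over a perfect field, where $W$ is some of the variables and $B$ is generated by the others. If $f \subset B[W]$ is a list of at most $k$ forms of degree at most $d$, where $k \ge 2$, then $B[f]$ has a lift over $B$ of size $k^{O(1)}$.
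\end{proposition}

It is essential that this bound does not depend on the number of variables of $B$.

\section{Deduction of the structure theorem on decompositions}\label{S:structure}

\begin{proof}[Proof of Theorem \ref{T:structure}]
Apply Theorem \ref{T:subalgebra} to $z=(T)$, with $2k$ in place of $k$. We obtain $x$, an expression $T=G(x)$, and a bound $M=k^{O(1)}$ for the lengths of $x$ and of the lists $y$. At most $2^d$ non-zero types are coordinatewise at most the type of $T$. Let $Y$ consist of $M$ variables of each of them.

Given a decomposition $T=\sum_i a_ib_i$ of length $k$, let $u$ be its list of factors. We get $a_i=A_i(x,y)$ and $b_i=B_i(x,y)$ for some forms $A_i,B_i$, where $x,y$ are algebraically independent. Only entries of $y$ with the types just listed can occur, so we may regard $A_i,B_i$ as elements of $\F[X,Y]$, and substitute $0$ for the unused variables. Independence gives $G=\sum_i A_iB_i$. Conversely, any such identity specialises to a decomposition of $T$. This proves the first item.

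There are at most $2^{dk}$ choices for the types of the $A_i$ and $B_i$, and each of these forms has at most $(|X|+|Y|+1)^d$ coefficients. Over $\F_q$ there are therefore $q^{k^{O(1)}}$ decompositions of $G$ of length $k$ in $\F[X,Y]$. Substituting $x$ for $X$ turns each into a family, which proves the second item.

Finally, suppose that $T$ has rank $k$. Suppose that a factor, say $A_i$, has a term $cY_l$ with $c \in \F \setminus \{0\}$. For reasons of degree, no other term of $A_i$ involves $Y_l$. We can then choose $y$ with $A_i(x,y)=0$, which gives a shorter decomposition of $T$, a contradiction. So each $A_i$ or $B_i$ is a linear combination of $X$ plus terms that are products of at least two variables. Grouping these terms according to one of their variables shows that their sum has rank at most $|X|+|Y|$. This proves the third item.
\end{proof}

The last paragraph applies equally to slice rank decompositions of minimal length, because substitution preserves types. Their one-variable functions are therefore constant in each family, so that the second item specialises to a bound of the same kind as Karam's. Over perfect fields this also gives the bounded span asked for in \cite[Conjecture 8.2]{Karam}, which is the tensor version of \cite[Conjecture B]{KP}.

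The first two paragraphs use nothing about the equation $T=\sum_i a_ib_i$. They describe in the same way the solutions of any system of polynomial equations in $k$ unknown forms and $k$ given forms of degree at most $d$, regardless of the number and degrees of the equations.

\section{Deduction of the theorem on subalgebras}\label{S:subalgebra}

We now assume Proposition \ref{P:lift}. As in \cite{LZ}, we regularise with a threshold in degree $e$ that ignores the number of forms of degree less than $e$. The difference is that we work relative to the subalgebra generated by these forms, instead of their ideal. Proposition \ref{P:lift} will show that such thresholds suffice.

\begin{lemma}\label{L:regular}
For each integer $K \ge 2$ there is an integer $N(K) \ge K$, with $N(K)=K^{O(1)}$, such that the following holds. Let $S$ be a graded polynomial ring over a perfect field, and let $B \subset S$ be generated by algebraically independent forms. Let $z \subset S$ be a list of at most $K$ forms of degree at most $d$. Then there is a list $x \subset S$ of at most $N(K)$ forms of degree at most $d$, with $z \subset B[x]$, which has the following property.

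Whenever $u \subset S$ is a list of at most $K$ forms of degree at most $d$ such that $B[x,u]$ has a lift over $B$, the list $x$ is algebraically independent over $B$, and $B[x,u]$ has a lift over $B[x]$.
\end{lemma}

\begin{proof}
Let $M(k)$ be the bound in Proposition \ref{P:lift}. Put $N_d=K$, and for $e=d,\dots,1$ put
\[K_e=M(N_e+K), \qquad N_{e-1}=N_e+N_eK_e.\]
We take $N(K)=N_1$, which is $K^{O(1)}$.

Start with $x=z$, and repeat the following step as long as possible. Suppose that a non-trivial linear combination of entries of $x$ with a common type, of degree $e$, belongs to $B[x_{<e},h]$ for some list $h \subset S$ of at most $K_e$ forms of degree less than $e$. Then delete from $x$ an entry that has a non-zero coefficient in this combination, and append $h$.

The algebra $B[x]$ never decreases. A step in degree $e$ deletes an entry of degree $e$ and creates at most $K_e$ entries of lower degree. By descending induction on $e$, at most $N_e$ entries of degree at least $e$ ever appear. The process therefore stops, with $|x_{\ge e}| \le N_e$ for all $e \in [d]$.

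Let $u$ be as in the statement, and write $A=B[x,u]$ and $B_e=B[x_{\le e}]$. We show by induction on $e$ that $x_{\le e}$ is algebraically independent over $B$ and that $A$ has a lift over $B_e$. The case $e=0$ is the hypothesis, and the case $e=d$ is the conclusion.

Take a lift $A \to B_{e-1}[W] \to S$. The algebra $A$ is generated over $B_{e-1}$ by $x_{\ge e}$ and $u$, that is, by at most $N_e+K$ forms. Applying Proposition \ref{P:lift} to their images in $B_{e-1}[W]$ and composing, we obtain a lift
\[A \xrightarrow{\ \rho\ } B_{e-1}[Y] \xrightarrow{\ \pi\ } S \qquad \text{with } |Y| \le K_e.\]
For each entry $x_i$ of degree $e$ we can write
\[\rho(x_i)=\ell_i+P_i,\]
where $\ell_i$ is an $\F$-linear combination of the variables $Y$ with the same type as $x_i$, and $P_i \in B_{e-1}[Y_{<e}]$.

The $\ell_i$ are linearly independent. Otherwise there would be a non-trivial relation $\sum_i \lambda_i\ell_i=0$ among those of one type. Applying $\pi$ would give $\sum_i \lambda_ix_i \in B_{e-1}[\pi(Y_{<e})]$, and the process would not have stopped.

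After a linear change of the variables $Y$ of degree $e$, the $\ell_i$ are among these variables. Replacing each $\ell_i$ by $\ell_i+P_i$ is then a triangular change of variables. So $B_{e-1}[Y]$ is a polynomial ring over $B_{e-1}$ in the $\rho(x_i)$ and some remaining variables $Y''$. In particular the $x_i$ of degree $e$ are algebraically independent over $B_{e-1}$, since $\rho$ would preserve any relation. Identifying $B_e$ with its image under $\rho$, we have $B_{e-1}[Y]=B_e[Y'']$, and $\rho,\pi$ form a lift of $A$ over $B_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:subalgebra}]
Apply Lemma \ref{L:regular} to $z$ with $B=\F$ and $K=N(k)$. We obtain a list $x$ of length at most $N(N(k))=k^{O(1)}$. Every graded subalgebra of $S$ has a lift over $\F$, because $S$ is itself a graded polynomial ring. Hence $x$ is algebraically independent, and $\F[x,y]$ has a lift over $\F[x]$ for every list $y$ of at most $N(k)$ forms of degree at most $d$.

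Given $u$, apply the lemma again, to the list $u$, with $B=\F[x]$ and $K=k$. We obtain $y$ with $|y| \le N(k)$ and $u \subset \F[x,y]$. By the previous paragraph, $B[y]$ has a lift over $B$. The property in the lemma, used with the empty list, now shows that $y$ is algebraically independent over $\F[x]$.
\end{proof}

\section{Proof of the proposition on lifts}\label{S:lifts}

The plan is to split the forms of highest degree into two parts. One part is algebraically independent of everything else, and is lifted to new variables. The other is expressed through polynomially many forms of lower degree, to which we apply induction. As in \cite{MW}, a whole subspace is decomposed at once, so that each degree is visited only once.

To make the induction work in small characteristic, we prove a stronger statement in which some forms are defined only over $\Fb$. For an $\F$-algebra $R$ we write $\Rb=R \otimes_{\F} \Fb$.

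\begin{proposition}\label{P:strong}
Let $0 \le e \le d$ and $k \ge 2$, and let $R=B[W]$ be as in Proposition \ref{P:lift}. Let $f \subset R$ and $u \subset \Rb$ be lists of forms of degree at most $e$, with $|f|+|u| \le k$. Then there is a lift
\[\Bb[f,u] \xrightarrow{\ \rho\ } \Bb[Y,Y'] \xrightarrow{\ \pi\ } \Rb\]
over $\Bb$, of size $k^{O(1)}$, such that $\rho(f) \subset B[Y]$ and $\pi(Y) \subset R$.
\end{proposition}

Proposition \ref{P:lift} follows by taking $e=d$ and $u$ empty, and restricting $\rho$ to $B[f]$ and $\pi$ to $B[Y]$. We need three lemmas, the first of which is standard.

\begin{lemma}\label{L:restrict}
Let $\F$ be infinite, let $B$ be a polynomial ring over $\F$, and let $f_1,\dots,f_k \in B[W]$. We can substitute scalars for all but at most $k$ of the variables $W$ in such a way that the substitution is injective on $B[f]$.
\end{lemma}

\begin{proof}
Let $Q$ be the fraction field of $B$. After renumbering, $f_1,\dots,f_s$ is a transcendence basis of $Q(f)$ over $Q$, and $W_{s+1},\dots,W_n$ complete it to one of $Q(W)$. Each of $W_1,\dots,W_s$ satisfies a polynomial equation over $B[f_1,\dots,f_s,W_{s+1},\dots,W_n]$ with non-zero leading coefficient. Let $\eta$ be a substitution of scalars for $W_{s+1},\dots,W_n$ under which these coefficients remain non-zero. Then $W_1,\dots,W_s$ are algebraic over $Q(\eta f)$. So $Q[f] \to Q[\eta f]$ is a surjection between finitely generated domains of the same transcendence degree, and is therefore injective.
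\end{proof}

For a list $g$ of polynomials, $V(g)$ denotes its zero set over $\Fb$. We say that a polynomial is \emph{singular on $V(g)$} if it vanishes on $V(g)$ together with all its first partial derivatives. The next lemma provides the splitting. It expands relations after a translation, a device used by Kumar and Saraf \cite{KS} and by Draisma \cite{Draisma}.

\begin{lemma}\label{L:split}
Let $R=B[W]$ be as in Proposition \ref{P:lift}, with $\F$ algebraically closed, and let $1 \le e \le d$ and $k \ge 2$. Let $E \subset R$ be a linear subspace spanned by forms of degree $e$ which vanish when $W=0$. Let $v \subset R$ be a list of forms of degree less than $e$, with $\dim E+|v| \le k$. Then there are a subspace $\Lambda \subset E$ spanned by forms, and a list $g \subset R$ of $k^{O(1)}$ polynomials of degree at most $d$ without constant terms, such that
\begin{enumerate}[(i)]
\item every element of $\Lambda$ is singular on $V(g)$;
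\item a basis of any complement of $\Lambda$ in $E$ is algebraically independent over $B[\Lambda,v]$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Reduction to $B=\F$.} Apply Lemma \ref{L:restrict} to a basis of forms of $E$ together with $v$, and let $\eta$ be the substitution. The images of these forms under $\eta$ are polynomials over $B$ of degree at most $d$ in at most $k$ variables. Split their coefficients according to type, and let $c \subset B$ be the list of non-constant components. Then $|c|=k^{O(1)}$. All entries of $c$ have degree less than $e$, because the elements of $E$ vanish when $W=0$.

A polynomial over $B$ is a relation among a basis of $E$ and $v$ if and only if it is a relation among their images under $\eta$. This is a linear condition on its coefficients, given by a matrix over $\F[c]$. Every relation over $B$ is therefore a linear combination, over the fraction field of $B$, of relations over $\F[c]$.

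Use a basis of $E$ adapted to $\Lambda$ and a complement. Then (ii) says that when a relation is expanded in the variables corresponding to the complement, all its coefficients are relations. This property is preserved by linear combinations, so it suffices to prove (ii) with $\F[c]$ in place of $B$. We may thus append $c$ to $v$ and assume that $B=\F$, with $W$ now denoting all the variables of $R$.

\emph{The subspace $\Lambda$.} Evaluating $E$ and $v$ at a point defines a map from affine space to $E^* \times \F^{|v|}$. Let $\cz$ be the closure of its image, and put
\[H=\{\zeta \in E^* : \cz+(s\zeta,0) \subset \cz \text{ for all } s \in \F\}.\]
This is a linear subspace. Let $\Lambda \subset E$ be its annihilator. The torus $(\F^\times)^r$ that defines the grading preserves $\cz$, hence $H$ and $\Lambda$. So $\Lambda$ has a basis $f$ consisting of forms. Let $\cz'$ be the closure of the image of $(f,v)$. In the coordinates given by $f$, $v$ and a basis of any complement, we have $\cz=\cz' \times \F^{\dim H}$. This proves (ii). It also shows that
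\begin{equation}\label{E:noline}
\text{if } \cz'+(s\zeta,0) \subset \cz' \text{ for all } s \in \F, \text{ then } \zeta=0.
\end{equation}

\emph{The list $g$.} By Lemma \ref{L:restrict} there is a vector $\xi(t)$, with at most $k$ coordinates equal to new indeterminates $t$ and the others scalars, such that $t \mapsto (f,v)(\xi(t))$ has dense image in $\cz'$. Expand the entries of $(f,v)(\xi(t)+W)$ in monomials in $t$. Let $g$ be the list of the components of degrees $1,\dots,e-1$ of all the coefficients. Then $|g|=k^{O(1)}$, and up to $\F[t]$-linear combinations of $g$ we have
\begin{equation}\label{E:expand}
f_i(\xi(t)+W) \equiv f_i(\xi(t))+f_i(W), \qquad v_i(\xi(t)+W) \equiv v_i(\xi(t)).
\end{equation}

We claim that $A=\F[f,g]$ is a finite module over $\F[g]$. Let $\chi:A \to \F$ be an $\F$-algebra homomorphism with $\chi(g)=0$, and put $\zeta=\chi(f)$. As $A$ is graded by degree, rescaling $\chi$ by an $e$th root of $s \in \F$ gives a homomorphism $\chi_s$ with $\chi_s(g)=0$ and $\chi_s(f)=s\zeta$. If a polynomial $P$ vanishes on $\cz'$, then $P((f,v)(\xi(t)+W))=0$ in $A[t]$. Applying $\chi_s$ and using \eqref{E:expand} gives
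\[P\big(f(\xi(t))+s\zeta,\ v(\xi(t))\big)=0.\]
By density and \eqref{E:noline}, $\zeta=0$. The Nullstellensatz now shows that $A/(g)A$ is finite-dimensional, and the graded Nakayama lemma proves the claim.

\emph{Singularity.} By the claim, each non-zero $h \in \Lambda$ satisfies an equation
\[h^N+c_1h^{N-1}+\dots+c_N=0\]
with $c_j \in \F[g]$, and we may take $c_j$ homogeneous of degree $je$. The entries of $g$ have degree less than $e$, so $c_j$ lies in the $(j+1)$th power of the ideal $(g)$. Suppose that the order of vanishing of $h$ at some point of $V(g)$ is $o \in \{0,1\}$. At that point $h^N$ has order $No$, whereas every other term has order at least $j+1+(N-j)o>No$. This is impossible, which proves (i).
\end{proof}

The third lemma turns singularity into low rank over the original field. In characteristic zero or greater than $d$, bounds of this kind for ordinary forms follow from \cite{KLP} and \cite{BDLZ}. We give a proof that works in every characteristic, and it is here that we need the stronger inductive statement.

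\begin{lemma}\label{L:singular}
Let $1 \le e \le d$, and assume Proposition \ref{P:strong} for $e-1$. Let $f$ be a form of degree $e$ in a graded polynomial ring $R$ over a perfect field $\F$. Suppose that $f$ is singular on $V(g)$, where $g \subset \Rb$ is a list of at most $m$ polynomials of degree at most $d$ without constant terms, and $m \ge 2$. Then $f \in \F[h]$ for some list $h \subset R$ of $m^{O(1)}$ forms of degree less than $e$.
\end{lemma}

\begin{proof}
It suffices to write $f$ as a sum of $m^{O(1)}$ products of two polynomials without constant terms. Indeed, the component of such a product with the type of $f$ is a sum of at most $2^d$ products of forms of lower degree. We may also do this over an extension $\F'$ of degree $m^{O(1)}$. To return to $\F$, expand the first factors in a basis of $\F'$ over $\F$, and apply to all coefficients an $\F$-linear map $\F' \to \F$ fixing $1$.

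\emph{A formal parametrisation.} The set $V(g)$ contains the origin. Let $V$ be one of its irreducible components. It has codimension $c \le m$ and, by B\'ezout's inequality, degree $D \le d^m$. As $\Fb$ is perfect, some of the coordinates form a separating transcendence basis $w$ of the function field of $V$. Call the others $\xi_1,\dots,\xi_c$. On $V$, each $\xi_i$ satisfies an irreducible equation $P_i(\xi_i,w)=0$ of degree at most $D$, which is separable in $\xi_i$.

The product of the leading coefficients and discriminants of the $P_i$ is a non-zero polynomial in $w$ of degree at most $2mD^2$. It is non-zero at some point $w^0$ with coordinates in $\F'$, where $\F'=\F$ if $\F$ is infinite, and $\F'$ is an extension of degree $O(m \log (2d))$ otherwise. By Hensel's lemma, each $P_i(\xi_i,w^0+w)$ splits into linear factors over $\Fb[[w]]$. The function field of $V$ therefore embeds in the fraction field of $\Fb[[w]]$, with $w \mapsto w^0+w$ and $\xi_i \mapsto \theta_i$ for some power series $\theta_i$. Since $f$ is singular on $V$,
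\begin{equation}\label{E:series}
f(\theta,w^0+w)=0, \qquad \frac{\partial f}{\partial \xi_i}(\theta,w^0+w)=0 \quad (i \in [c]).
\end{equation}

\emph{A critical point.} Split into components according to the degree $j$ in $w$:
\[f(\xi,w^0+w)=\sum_{\a}\xi^\a\sum_{j=0}^e \varphi_{\a,j}(w), \qquad \theta_i=\sum_{j \ge 0}u_{i,j}(w).\]
The $\varphi_{\a,j}$ are defined over $\F'$. We have $\varphi_{0,e}=f(0,w)$, and $\varphi_{\a,e}=0$ for $\a \ne 0$. Let $\varphi$ and $u$ be the lists of the components with $1 \le j \le e-1$. They have $m^{O(1)}$ entries, for which we introduce variables $Z_{\a,j}$ and $U_{i,j}$. Let $\Phi \in \Fb[Z,U]$ be the coefficient of $s^e$ in
\[\sum_\a \Big(\varphi_{\a,0}+\sum_{j=1}^{e-1}Z_{\a,j}s^j\Big)\prod_{i=1}^c\Big(u_{i,0}+\sum_{j=1}^{e-1}U_{i,j}s^j\Big)^{\a_i}.\]
Then
\begin{equation}\label{E:critical}
f(0,w)=-\Phi(\varphi,u), \qquad \frac{\partial\Phi}{\partial U_{i,j}}(\varphi,u)=0.
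\end{equation}
The first identity is the degree-$e$ part of the first identity in \eqref{E:series}. The terms $u_{i,e}$ do not contribute to it, because their coefficients $(\partial f/\partial\xi_i)(\theta(0),w^0)$ vanish. The second is the degree-$(e-j)$ part of the second identity in \eqref{E:series}.

\emph{Descent.} Apply Proposition \ref{P:strong} for $e-1$ to $\varphi$ and $u$, in the ring $\F'[w]$ graded by degree only, with $B=\F'$. We obtain $\rho,\pi$ with $\rho(\varphi) \subset \F'[Y]$ and $y=\pi(Y) \subset \F'[w]$. Variables of degree at least $e$ do not occur in $\rho(\varphi)$ or $\rho(u)$, so we discard them. Put
\[\Psi(Y,Y')=-\Phi(\rho(\varphi),\rho(u)).\]
This is a form of degree $e$, and $\pi(\Psi)=f(0,w)$. The map $\rho$ preserves the relations in \eqref{E:critical}, and $\rho(\varphi)$ does not involve $Y'$. By the chain rule, all partial derivatives of $\Psi$ with respect to $Y'$ vanish. Hence $\Psi(0,Y')$ is zero in characteristic $0$, and is a $p$th power in characteristic $p$.

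Applying $\pi$, we see that $f(0,w)$ lies in the $\Fb$-span of the polynomials $y_l\mu$ and, in characteristic $p$, the polynomials $\mu^p$, where $\mu$ ranges over the non-constant monomials. All of these are defined over $\F'$, so $f(0,w)$ lies in their $\F'$-span. As $\F'$ is perfect, a linear combination of the $\mu^p$ is a single $p$th power. So $f(0,w)$ is a sum of at most $|Y|+1$ products of the required kind.

Finally, $f-f(0,w)=\sum_{i=1}^c \xi_if_i$ for some $f_i \in R$. These have no constant terms, because $f$ is singular at the origin. This adds at most $m$ products.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:strong}]
We use induction on $e$, for all perfect fields and all gradings at once. For $e=0$ the lists are empty. Let $e \ge 1$. Subtracting from each form its value at $W=0$ changes neither the algebra nor the conclusion, so we assume that these values are zero.

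Let $E$ be the $\Fb$-span of the entries of $f$ and $u$ of degree $e$, and let $E_0 \subset E$ be the span of those coming from $f$. Let $v$ be the list of all entries of lower degree. Lemma \ref{L:split}, applied over $\Fb$, gives $\Lambda \subset E$ and $g$.

Let $\Lambda_0 \subset E_0$ be the sum of the conjugates of $\Lambda \cap E_0$ under the Galois group of $\Fb$ over $\F$. It is the sum of at most $k$ of them, so its elements are singular on the common zero set of at most $k$ conjugates of $g$. As $\F$ is perfect, $\Lambda_0$ is defined over $\F$. We choose four lists of forms:
\begin{itemize}
\item $a \subset R$, a basis of $\Lambda_0$;
\item $b \subset R$, completing $a$ to a basis of $E_0$;
\item $a'$, a basis of a complement of $\Lambda \cap E_0$ in $\Lambda$;
\item $b'$, completing the linearly independent list $(a,b,a')$ to a basis of $E$.
\end{itemize}
Then $\Lambda$ lies in the span of $a$ and $a'$. By Lemma \ref{L:singular}, applied over $\F$ and over $\Fb$, there are lists $h \subset R$ and $h' \subset \Rb$ of $k^{O(1)}$ forms of degree less than $e$ with $a \subset \F[h]$ and $a' \subset \Fb[h']$.

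Apply the inductive hypothesis to the lists $(f_{<e},h) \subset R$ and $(u_{<e},h') \subset \Rb$. It gives a lift
\[\Bb[v,h,h'] \xrightarrow{\ \sigma\ } \Bb[Y,Y'] \xrightarrow{\ \pi\ } \Rb\]
of size $k^{O(1)}$. Add to $Y$ a variable for each entry of $b$, add to $Y'$ a variable for each entry of $b'$, and let $\pi$ send these variables to those entries. We still have $\pi(Y) \subset R$. Let $\tau:E \to \Bb[Y,Y']$ be the linear map that agrees with $\sigma$ on $a,a'$ and sends $b,b'$ to the new variables. It preserves types, it agrees with $\sigma$ on $\Lambda$, and $\pi\tau$ is the identity on $E$.

By Lemma \ref{L:split}(ii), $\Bb[f,u]=\Bb[E,v]$ is a polynomial ring over $\Bb[\Lambda,v]$, with a basis of a complement of $\Lambda$ as its variables. There is therefore a homomorphism $\rho$ on $\Bb[f,u]$ which agrees with $\sigma$ on $\Bb[\Lambda,v]$ and with $\tau$ on $E$. It preserves types, and $\pi\rho$ is the inclusion. Finally, $\rho(f_{<e})$, $\rho(a)$ and $\rho(b)$ lie in $B[Y]$, and the entries of $f$ of degree $e$ are $\F$-linear combinations of $a$ and $b$. Hence $\rho(f) \subset B[Y]$.
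\end{proof}

This completes the proofs of Theorems \ref{T:subalgebra} and \ref{T:structure}.

\section{Proof of the lower bound}\label{S:lower}

In this section $S$ is the ring of order-$d$ tensors, in which all variables have degree $1$. We use Stillman's conjecture, proved in \cite{AH}: if an ideal $I \subset S$ is generated by at most $n$ forms of degree at most $d$, then the projective dimension of $S/I$ is bounded in terms of $n$ and $d$. By the Auslander--Buchsbaum formula, the same bound holds for the heights of the associated primes of $S/I$.

\begin{lemma}\label{L:rank}
Let $d \ge 5$ and let $k$ be a multiple of $3$. Take $k/3$ disjoint sets of six variables $\a_j,\b_j$ ($j=1,2,3$). Let $a_1,\dots,a_k$ be tensors on pairs of slots which become the $k$ corresponding minors \eqref{E:minors} when all other variables are set to zero. Let $b_i$ be a sum of $L$ monomials on the slots not used by $a_i$, all $kL$ monomials being in disjoint sets of new variables. If $L$ is large in terms of $k$ and $d$, then $T=\sum_i a_ib_i$ has partition rank $k$.
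\end{lemma}

\begin{proof}
Take a decomposition of $T$ of length $k' \le k$, and let $I$ be the ideal generated by its factors. It contains all partial derivatives of $T$. So for each $i$ it contains $a_i\mu$ for $L$ non-constant monomials $\mu$ in disjoint variables. If $a_i \notin I$, then these monomials lie in an associated prime of $S/I$, which has height at least $L$. For large $L$ this is impossible, so all the $a_i$ lie in $I$.

As $d \ge 5$, at most $k'$ factors have degree at most $2$, and the $a_i$ lie in the ideal that these generate. Suppose that $\ell$ of them are linear, and set to zero all variables other than the $\a_j,\b_j$. We find that a subspace of dimension at least $k-k'+\ell$ of the span of the minors lies in an ideal generated by $\ell$ linear forms.

Give the variables $\a_j$ generic real weights, and give $\b_j$ the weight of the corresponding $\a_j$ plus $1$. The variables then have distinct weights, and the minors are homogeneous with distinct weights. Put the linear forms in echelon form with respect to weight. The component of highest weight of any element of their ideal lies in the ideal generated by their leading variables. Applying this to an echelon basis of our subspace, we find at least $k-k'+\ell$ distinct minors in an ideal generated by at most $\ell$ variables. This ideal contains the monomials of these minors. But the monomials $\a_2\b_3$, $\a_3\b_1$, $\a_1\b_2$, taken over all the sets of variables, are pairwise coprime, and each minor contains one of them. Hence $k-k'+\ell \le \ell$, and $k'=k$.
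\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lower}]
\emph{The tensor.} Take variables $z_1,\dots,z_{s-1}$ in slot $d$. For each $g \in [s]$ take $m$ disjoint \emph{blocks} of variables, which form the $g$th \emph{group}. A block $\gamma$ of this group consists of
\[\a_1^\gamma,\b_1^\gamma \text{ in slot } d, \qquad \a_2^\gamma,\b_2^\gamma,v_1^\gamma,\dots,v_{s-1}^\gamma \text{ in slot } 2g-1, \qquad \a_3^\gamma,\b_3^\gamma \text{ in slot } 2g.\]
Write $z \cdot v^\gamma=\sum_l z_lv_l^\gamma$, and with the notation of \eqref{E:minors} put
\[a_{\gamma,1}=\Delta_1^\gamma, \qquad a_{\gamma,2}=\Delta_2^\gamma, \qquad a_{\gamma,3}=\Delta_3^\gamma+z \cdot v^\gamma.\]
These are $k=3sm$ tensors $a_i$, indexed by the pairs $i=(\gamma,j)$. Let $T=\sum_i a_ib_i$ be as in Lemma \ref{L:rank}, so that $T$ has partition rank $k$.

\emph{The decompositions.} Let $\tau=(\gamma_1,\dots,\gamma_s)$ be one of the $m^s$ choices of a block from each group. The signed maximal minors $D_1,\dots,D_s$ of the $s \times (s-1)$ matrix with rows $v^{\gamma_1},\dots,v^{\gamma_s}$ satisfy $\sum_g D_gv^{\gamma_g}=0$, where $D_g$ omits row $g$. Define
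\[\sigma^\tau_{\gamma_g,j}=\a_j^{\gamma_g}D_g\prod_{g' \ne g}\a_3^{\gamma_{g'}},\]
and $\sigma^\tau_{\gamma,j}=0$ if $\gamma$ is not in $\tau$. Then $\sigma_i^\tau$ has the type of $b_i$. Since $\sum_j \a_j^\gamma a_{\gamma,j}=\a_3^\gamma\,(z \cdot v^\gamma)$, we have
\[\sum_i a_i\sigma_i^\tau=\Big(\prod_g \a_3^{\gamma_g}\Big)\sum_g D_g\,(z \cdot v^{\gamma_g})=0.\]
So each of the $q^{m^s}$ vectors $\lambda=(\lambda_\tau)$ of scalars gives a decomposition
\[T=\sum_i a_ib_i^\lambda, \qquad b_i^\lambda=b_i+\sum_\tau \lambda_\tau\sigma_i^\tau.\]

Suppose that a family $T=\sum_i A_iB_i$ in $S[Y]$ has the decompositions for $\lambda$ and $\lambda'$ as members. After translating $Y$ by forms in $S$, they occur at $Y=0$ and at $Y=y$, say. Write $A_{i,\mu},B_{i,\mu} \in S$ for the coefficients of a monomial $\mu$ in $Y$. We must show that $\lambda=\lambda'$.

\emph{The factors $A_i$ do not involve $Y$.} Otherwise, let $\mu \ne 1$ have least degree among the monomials with some $A_{i,\mu} \ne 0$, and fix such an $i$. Comparing coefficients of $\mu$ gives
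\[\sum_{l} A_{l,\mu}b_l^\lambda+\sum_l a_lB_{l,\mu}=0,\]
where each $A_{l,\mu}$ has degree at most $1$. Let $\nu$ be a monomial of $b_i$. It has degree at least $3$, and its variables occur in no $a_l$, in no other monomial of the $b_l^\lambda$, and not in $A_{i,\mu}$. View the identity as one between polynomials in these variables, and take the coefficient of $\nu$. This shows that $A_{i,\mu}$ lies in the ideal generated by the quadrics $a_l$, so it is zero, a contradiction.

\emph{The coefficients $\lambda_\tau$ are determined.} We now know that $\sum_i a_iB_{i,\mu}=0$ for every $\mu \ne 1$. Fix $\tau$, and set to zero the variables of all blocks outside $\tau$. We obtain relations among the $3s$ tensors $a_i$ of the blocks of $\tau$. For reasons of type, $B_{i,\mu}=0$ whenever $a_i$ uses a slot on which the type of $\mu$ is non-zero. Each slot is used by two of the three tensors of some block of $\tau$. So each relation involves at most the tensors of $s-1$ whole blocks and one tensor of the remaining block.

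Any such $3s-2$ tensors form a regular sequence. Indeed, the part of their zero set on which $z=0$ has codimension $(s-1)+2(s-1)+1=3s-2$. For fixed $z \ne 0$, a whole block imposes three conditions on its own variables, because $\Delta_1,\Delta_2$ are coprime and the third equation determines one of the $v_l$. The last tensor imposes one more condition. So the zero set has codimension $3s-2$.

The coefficients in a relation among a regular sequence lie in the ideal that it generates. Thus, for $i$ belonging to a block of $\tau$ and $\mu \ne 1$, the specialised $B_{i,\mu}$ lies in the ideal $J$ generated by the variables $\b$ and $z$. Take $i=(\gamma_1,1)$, and specialise the identity
\[b_i^{\lambda'}-b_i^\lambda=\sum_{\mu \ne 1}\mu(y)B_{i,\mu}.\]
Every $\sigma_i^{\tau'}$ with $\tau' \ne \tau$ becomes zero, so $(\lambda'_\tau-\lambda_\tau)\sigma_i^\tau \in J$. As $\sigma_i^\tau$ is a non-zero polynomial in the variables $\a$ and $v$, we conclude that $\lambda'_\tau=\lambda_\tau$.
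\end{proof}

\section{Open questions}\label{S:questions}

Theorems \ref{T:structure} and \ref{T:lower} show that the number of families needed is $q$ raised to a polynomial in $k$, whose degree must grow with $d$. The degree given by our proof is much larger than the lower bound $(d-1)/2$.

\begin{question}
Can the quantities $k^{C(d)}$ in Theorems \ref{T:subalgebra} and \ref{T:structure} be replaced by $C(d)k^{cd}$ for some absolute constant $c$?
\end{question}

We used the assumption that $\F$ is perfect for Galois descent and to extract $p$th roots.

\begin{question}
For which imperfect fields does Theorem \ref{T:subalgebra} hold?
\end{question}

Finally, the process in Lemma \ref{L:regular} has polynomially many steps, but each step asks for a decomposition that may be hard to find.

\begin{question}
For fixed $d$ and a fixed finite field, can a list $x$ as in Theorem \ref{T:subalgebra} be computed in time polynomial in $k$ and in the number of variables?
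\end{question}

\end{document}
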